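\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\be}{\mathbf e}
\newcommand{\bX}{\mathbf X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\dv}{\mathrm{div}_\alpha}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Boundary layer instability at every Mach number]{Instability of the compressible boundary layer at every Mach number}
\author{Claude}
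\date{Autonomous unpublished manuscript}

\begin{abstract}
Masmoudi, Wang, Wu and Zhang constructed Tollmien--Schlichting (T-S) waves for the isentropic Navier--Stokes system linearized around a boundary layer, for Mach numbers $m<1$ and wave numbers near the lower branch of the neutral curve. Under the same assumptions on the profile, we construct two-dimensional unstable modes, both temporal and spatial, for every $m>0$. The only condition is that $(1+m)\sqrt\nu$ be small, where $\nu$ is the viscosity, so the result is uniform across $m=1$. For $m>1$ the modes grow at the optimal rate $\nu^{-1/2}$. For $m\le1$ we follow the T-S waves up to the upper branch and locate this branch with its sharp constant, also for the Blasius profile. The proof uses a formulation in terms of the vorticity and the effective viscous flux, which is regular at sonic points, and a degree argument for sound waves trapped near the wall.
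\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the spectral instability of a two-dimensional isentropic gas flowing along a flat plate at large Reynolds number. In the half plane $y>0$, the density and the velocity obey
\begin{equation*}
\left\{\begin{aligned}
&\partial_t\rho^\nu+\nabla\cdot(\rho^\nu\mathbf u^\nu)=0,\\
&\rho^\nu(\partial_t+\mathbf u^\nu\cdot\nabla)\mathbf u^\nu-\nu\Delta\mathbf u^\nu-\lambda\nu\nabla\nabla\cdot\mathbf u^\nu+\nabla\mathcal P(\rho^\nu)=\rho^\nu\mathbf f,\qquad \mathbf u^\nu|_{y=0}=0 .
\end{aligned}\right.
\end{equation*}
Here $\nu>0$ is small, $\lambda\ge0$ is fixed, and $m=\mathcal P'(1)^{-1/2}$ is the Mach number. The boundary layer is modelled by the shear flow $\rho^\nu=1$, $\mathbf u^\nu=(U(Y),0)$ with $Y=y/\sqrt\nu$, which is steady for $\mathbf f=(-U''(Y),0)$. The main example is the Blasius profile $U=f'$, where $2f'''+ff''=0$, $f(0)=f'(0)=0$ and $f'(\infty)=1$.

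A perturbation $(\rho,u,v)(Y)e^{\ii\al(x-ct)/\sqrt\nu}$ solves the linearized compressible Navier--Stokes (CNS) system if and only if
\begin{equation}\label{CNS}
\left\{\begin{aligned}
&\ii\al(U-c)\rho+\dv(u,v)=0,\\
&\sqrt\nu(u''-\al^2u)+\ii\al\lambda\sqrt\nu\,\dv(u,v)-\ii\al(U-c)u-(\ii\al m^{-2}+\sqrt\nu U'')\rho-U'v=0,\\
&\sqrt\nu(v''-\al^2v)+\lambda\sqrt\nu\,\dv(u,v)'-\ii\al(U-c)v-m^{-2}\rho'=0,
\end{aligned}\right.
\end{equation}
where $\dv(u,v)=\ii\al u+v'$. We call $(\al,c)$ a \emph{mode} if \eqref{CNS} has a nontrivial solution which tends to zero at infinity and satisfies $u(0)=v(0)=0$. Its growth rates in $t$ and in $x$ are
\[
\gamma_t=\nu^{-1/2}\Im(\al c),\qquad \gamma_x=-\nu^{-1/2}\Im\al .
\]
Write $c=c_r+\ii c_i$ and let $\sigma\in[0,1]$. We say that a mode is \emph{unstable of type $\sigma$} if $c_i>0$ and $\al c^\sigma>0$, with the principal branch of the power. There are three cases.
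\begin{itemize}
\item[(1)] {\bf Temporal mode}, $\sigma=0$: $\al$ is real and $\gamma_t>0$.
\item[(2)] {\bf Spatial mode}, $\sigma=1$: $\al c$ is real and $\gamma_x>0$.
\item[(3)] {\bf Mixed mode}, $0<\sigma<1$: both rates are positive.
\end{itemize}

For incompressible fluids, the asymptotic theory of Heisenberg, Tollmien, Schlichting and Lin \cite{Lin,DR} predicts unstable T-S waves for wave numbers between the two branches of a neutral curve. Grenier, Guo and Nguyen \cite{GGN} proved that these waves exist. The neutral curve was studied by Bian and Grenier \cite{BG} and by Chen, Wu and Zhang \cite{CWZ}, who proved the change of stability at both branches when $U''(0)<0$. This hypothesis excludes the upper branch of the Blasius flow. For plane Poiseuille flow see \cite{LWZ}.

For \eqref{CNS}, Yang and Zhang \cite{YZ} constructed temporal T-S waves for $m<1/\sqrt3$ and a restricted class of profiles. Masmoudi, Wang, Wu and Zhang \cite{MWWZ} obtained temporal, spatial and mixed T-S waves for general profiles, for $m<1$, $\nu\le\nu(m)$ and $\al\sim\nu^{1/8}$. For $m\ge1$, the rigorous results on such layers that we know of are inviscid. The authors of \cite{MWWZ} constructed in \cite{MWWZ2} the acoustic modes of Mack \cite{Mack} for the non-isentropic Euler equations. They assume that the profile is monotone and satisfies a nondegeneracy condition, which they verify for the Blasius flow at Mach numbers at least $3$. Free shear layers for the Euler equations are treated in \cite{WWWZ}. T-S waves in the transonic range have been studied by formal asymptotics \cite{BS,BDZC}.

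We make the same assumptions on the profile $U\in C^4[0,\infty)$ as \cite{MWWZ}: for some $\eta_0>0$,
\begin{equation}\label{SA}
\begin{gathered}
U(0)=0,\qquad a:=U'(0)>0,\qquad 0<U<1\ \text{ on }(0,\infty),\\
\sup_{Y\ge0}e^{\eta_0Y}|\partial_Y^j(U-1)|<\infty,\qquad j=0,\dots,4 .
\end{gathered}
\end{equation}
From now on $U$, $\lambda$ and $\sigma\in[0,1]$ are fixed, and all constants may depend on them. Our main result removes the restriction on the Mach number.

\begin{theorem}\label{thm:main}
Assume \eqref{SA}. There is $\kappa_*>0$ such that \eqref{CNS} has an unstable mode of type $\sigma$ for all $m>0$ and $\nu>0$ with
\[
(1+m)\sqrt\nu\le\kappa_* .
\]
Moreover, for each $m_*>1$ there is $C_*$ such that, if $m\ge m_*$ and $m\sqrt\nu\le C_*^{-1}$, then there is an unstable mode of type $\sigma$ with
\begin{equation}\label{rate}
C_*^{-1}\le m|\al|\le C_*,\qquad |c|\le C_*,\qquad c_i\ge C_*^{-1}.
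\end{equation}
\end{theorem}

For $m$ below or slightly above $1$ our modes are T-S waves, and we can describe them precisely. Let $0<m\le2$ and $s(c)=(1-m^2(1-c)^2)^{1/2}$. For $\max(0,1-1/m)<c_0<1$ put
\begin{equation}\label{par}
s_0=s(c_0),\qquad \al_0=ac_0s_0,\qquad \e_0=\frac{\sqrt\nu}{\al_0},\qquad \frac1r=\frac{1+\sigma}{c_0}+\frac{m^2(1-c_0)}{s_0^2}.
\end{equation}
The map $c_0\mapsto\al_0$ is increasing. A \emph{T-S wave attached to $\al_0$} is a mode with
\begin{equation}\label{half}
\al=\al_0(c_0/c)^\sigma,\qquad |c-c_0|\le r/4,\qquad c_i\ge0 .
\end{equation}
Its existence is decided by the competition between the wall layer and the critical layer, which is measured by
\[
\Gamma=a\Big(\frac{\e_0}{2c_0}\Big)^{\frac12}+\frac{\pi c_0^2}{a^2}U''\Big(\frac{c_0}a\Big),\qquad
\Gamma_*=\Big(\frac{\e_0}{c_0}\Big)^{\frac12}+c_0^2\max_{[0,2c_0/a]}\big(|U''|+c_0|U'''|\big).
\]

\begin{theorem}\label{thm:TS}
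Assume \eqref{SA}. There are $\kappa_0,C_1>0$ with the following property. Let $0<m\le2$, $0<\kappa\le\kappa_0$ and
\begin{equation}\label{range}
c_0\le\kappa,\qquad c_0^{12}\le\e_0\le\kappa c_0^3 .
\end{equation}
Then every T-S wave attached to $\al_0$ satisfies
\begin{equation}\label{asym}
|c-c_0|\le C_1\kappa^{1/2}r,\qquad \Big|\frac{c_0}{r}c_i-\Gamma\Big|\le C_1\kappa^{1/4}\Gamma_* .
\end{equation}
If $\Gamma>C_1\kappa^{1/4}\Gamma_*$, there is exactly one such wave, and it is unstable. If $\Gamma<-C_1\kappa^{1/4}\Gamma_*$, there is none.
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{SA} and $U''(Y)=-qY^n(1+o(1))$ as $Y\to0$, with $q>0$ and $n\in\{0,1,2\}$. Fix $m\le1$ and put
\begin{align*}
&\al_-=\nu^{\frac18},&&\al_{up}=\Big(\frac{a^{11+4n}(1-m^2)^{n+\frac52}\sqrt\nu}{2\pi^2q^2}\Big)^{\frac1{6+2n}}&&\text{if }m<1,\\
&\al_-=\nu^{\frac16},&&\al_{up}=\sqrt2\,a\Big(\frac{a^{5+2n}\sqrt\nu}{2\sqrt2\,\pi^2q^2}\Big)^{\frac3{13+4n}}&&\text{if }m=1 .
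\end{align*}
For every $\delta\in(0,\frac12)$ there are $A_0,\nu_0>0$ such that the following holds for $\nu\le\nu_0$.
\begin{itemize}
\item If $A_0\al_-\le\al_0\le(1-\delta)\al_{up}$, exactly one T-S wave is attached to $\al_0$, and it is unstable. For $\sigma=0$ it has $\gamma_t\sim\nu^{-1/4}$ if $m<1$, and $\gamma_t\sim\nu^{-1/4}\al_0^{1/6}$ if $m=1$.
\item If $(1+\delta)\al_{up}\le\al_0\le\al_{up}/\delta$, no T-S wave is attached to $\al_0$.
\end{itemize}
\end{corollary}

We add some remarks on these statements.
\begin{enumerate}
\item For fixed $m>1$, \eqref{rate} gives temporal and spatial growth rates of order $\nu^{-1/2}$. The temporal rate is optimal. Indeed, for real $\al$, testing \eqref{CNS} with $(-m^{-2}\bar\rho,\bar u,\bar v)$ gives $2\Im(\al c)\le\|U'\|_{L^\infty}+m\sqrt\nu\|U''\|_{L^\infty}$.

\item The Blasius profile satisfies \eqref{SA} and has $n=2$, $q=a^2/4$. Hence $\al_{up}\sim\nu^{1/20}$ for $m<1$. For $m=1$ we get $\al_{up}\sim\nu^{1/14}$, and $\gamma_t$ reaches the order $\nu^{-5/21}$.

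\item Smith \cite{Smith} found formally that there are no two-dimensional T-S waves in supersonic flow at the triple-deck scale $\al\sim\nu^{1/8}$. Theorem \ref{thm:TS} shows that, for fixed $m>1$ close to $1$, they survive at the much longer scale $\al\sim\nu^{1/2}$, with $c$ close to $1-1/m$. This is what makes Theorem \ref{thm:main} uniform near $m=1$.

\item The quantity $m\sqrt\nu$ is the Knudsen number of the layer, and its smallness is the usual condition for the fluid model to apply. We do not know whether it is needed for instability as $m\to\infty$. At the lower end of the band, Corollary \ref{cor} reaches the predicted order of the lower branch but does not identify its constant. The nonexistence statements concern only the half disc \eqref{half}.
\end{enumerate}

\section{Sketch of the proof}

The Orr--Sommerfeld type operator of \cite{YZ,MWWZ} contains the factor $(1-m^2(U-c)^2)^{-1}$, which is singular at sonic points. We avoid it by an exact reformulation of \eqref{CNS}. This section gives the reformulation, fixes the parameter regimes and outlines the argument.

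\subsection{Reformulation}
Let $w=U-c$, $w_\infty=1-c$ and $\e=\sqrt\nu/(\ii\al)$. Let $\tau$ be a normalizing constant, equal to $1$ or to $m^{-2}$, and let $k=\tau^{-1/2}\al$. We use the stream function $\phi$ of \cite{YZ}, the vorticity $\omega$, and the effective viscous flux $P$ (see \cite{Hoff}):
\[
v=-\ii\al\phi,\qquad \omega=u'-\ii\al v,\qquad \tau P=m^{-2}\rho-(1+\lambda)\sqrt\nu\,\dv(u,v).
\]
The continuity equation reads $\phi'=u+w\rho$, and it gives
\[
\rho=bP,\qquad b=\frac{\tau m^2}{1-(1+\lambda)m^2\al^2\e w}.
\]
We have $u''-\al^2u=\ii\al\,\dv(u,v)+\omega'$ and $v''-\al^2v=\dv(u,v)'-\ii\al\omega$. Thus \eqref{CNS} is equivalent to the following two equations for $X=(\phi,u,P)^T$ and $\omega$:
\begin{gather}
X'=MX+\omega\be,\qquad M=\begin{pmatrix}0&1&wb\\ \al^2&0&0\\ -k^2w&0&0\end{pmatrix},\quad \be=\begin{pmatrix}0\\1\\k^2\e\end{pmatrix},\label{X}\\
E:=\e\omega'-wu+U'\phi-\tau P-\e U''\rho=0 .\label{E}
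\end{gather}
If \eqref{X} holds, then $E'=U''\phi+wU'\rho-\e(U''\rho)'-\cA\omega=G(X,\omega)-\cA\omega$, where
\begin{gather*}
\cA=w+\e\al^2-\e\partial_Y^2,\\
G(X,\omega)=U''\phi+wU'bP-\e(U''b)'P-\e k^2U''b(\e\omega-w\phi).
\end{gather*}
So, when $X,\omega,\omega'$ tend to zero at infinity, \eqref{E} may be replaced by
\begin{equation}\label{V}
\cA\omega=G(X,\omega).
\end{equation}
The limit $M_\infty$ of $M$ has eigenvalues $0$ and $\pm\beta$, where $\beta^2=\al^2-k^2b_\infty w_\infty^2$ and $b_\infty=\lim_{Y\to\infty}b$.

\subsection{Parameter regimes}
We work in two regimes. In both, $\kappa$ is sufficiently small and constants do not depend on $\kappa$.
\begin{itemize}
\item[(I)] $\tau=1$, $0<m\le2$, and \eqref{par}, \eqref{half}, \eqref{range} hold.
\item[(II)] $\tau=m^{-2}\le1-C_0^{-1}$, $k=k_0c^{-\sigma}$ with $C_0^{-1}\le k_0\le C_0$, $|c|\le C_0$, $c_i\ge C_0^{-1}$, and $|\e|\le\kappa$. Here $C_0$ is given, and constants may depend on it.
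\end{itemize}
Put $L=|\log c_0|$ in (I) and $L=1$ in (II), and define
\[
h=|\e|^{1/3},\qquad d(Y)=|w|+h,\qquad \Lambda(Y)=(d/|\e|)^{1/2},\qquad \ell=|\e/c|^{1/2}.
\]
In both regimes $\al$, $k$, $b$, $b'$ are bounded, $\ell\le C\kappa^{1/2}|c|$, and
\begin{gather}
\Re(w/\e)=\nu^{-1/2}\big(\Im(\al c)-U\Im\al\big)\ge0,\label{sign}\\
|G(X,\omega)|\le Ce^{-\eta_0Y}\big(|\phi|+|P|+|\e|^2|\omega|\big).\label{G}
\end{gather}

In (I) the definition of $r$ gives $|c-c_0|\le c_0/4$ and $|s^2-s_0^2|\le\frac35s_0^2$, where $s=s(c)$. Hence $|\al/s|\sim c_0$ and $|\arg(\al s)|\le\pi/4$. Since $b=m^2+O(|\al|^2|\e|)$, we may take
\begin{equation}\label{beta}
\beta=\al s\big(1+O(c_0^2|\e|)\big),\qquad 0<\beta_r:=\Re\beta\sim|\beta|\le C|\al|\le Cc_0 .
\end{equation}
By \eqref{SA}, there is a unique $Y_c$ with $U(Y_c)=c_r$, and
\begin{equation}\label{dI}
Y_c\sim c_0,\qquad d\sim h+c_i+\min(|Y-Y_c|,1),\qquad C^{-1}c_0^4\le h\le C\kappa^{1/3}c_0,\qquad \ell\le h.
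\end{equation}

In (II) we have $d\sim1$ and $\beta^2=\beta_0^2+O(|\e|)$, where
\begin{equation}\label{beta0}
\beta_0^2=k^2(\tau-w_\infty^2)=-k_0^2\prod_\pm\big(c^{1-\sigma}-(1\pm\sqrt\tau)c^{-\sigma}\big).
\end{equation}
For $0\le\tau<1$ and $c_i>0$ both factors lie in the open upper half plane, so $\beta_0^2\notin(-\infty,0]$. We may therefore take $\Re\beta_0>0$ and $\beta_r\sim1$.

In both regimes,
\begin{equation}\label{scales}
\Lambda^{-1}\le C(\ell+\kappa^{1/3}Y),\qquad d^{-1}\le C|c|^{-1}(1+Y/\ell).
\end{equation}
In (I), this follows from $d\sim c_0$ for $Y\le Y_c/2$, and from $d\ge h$ for $Y\ge Y_c/2$.

\subsection{Outline}
In Section 3 we show that the inviscid problem is unstable for every $m\in(1,\infty]$. For finite $m$, a sound wave with $1/m<c<1$ is trapped near the wall, and it gains energy from a critical layer at which $U''<0$. This is the mechanism found by Miles \cite{Miles} for wind waves; see \cite{BSWZ,Li} for proofs in that setting, and \cite{LL,Mack} for the classical theory of compressible layers. The gain is exponentially small, but a degree argument needs only its sign. For $m=\infty$ we use over-reflection, which is described by parabolic cylinder functions as in \cite{NGG}.

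Section 4 gives a pointwise bound for $\cA^{-1}$ which is valid up to $c_i=0$. With it, \eqref{X} and \eqref{V} are solved in Section 5 by one contraction, in both regimes at once. Following the classical scheme \cite{Lin,GGN,MWWZ}, we obtain a slow and a fast decaying solution.

Section 6 solves the dispersion relation. In (I) we compute its imaginary part for real $c$ only, and then use the argument principle. In (II) we pass to the inviscid limit. For the persistence of inviscid instability in the incompressible case, see \cite{GN}.

\section{The Rayleigh type equation}

Let $\tau\in[0,1)$, $k_0>0$, $k=k_0c^{-\sigma}$ and $c_i>0$. The inviscid system in the normalization (II) is
\begin{equation}\label{inv}
\phi'=u+wP,\qquad P'=-k^2w\phi,\qquad wu=U'\phi-\tau P .
\end{equation}
In terms of $\xi=\phi/w$ it becomes
\begin{equation}\label{Ray}
\xi'=(1-\tau w^{-2})P,\qquad P'=-k^2w^2\xi .
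\end{equation}
The coefficients converge exponentially, and the limiting exponents are $\pm\beta_0$. So the decaying solutions form a line, spanned by the Jost solution with $e^{\beta_0Y}\xi\to1$. Its boundary value $\cW(c)=\xi(0)$ is holomorphic in $\{c_i>0\}$.

The zeros of $\cW$ are isolated. Indeed, if $c_r>1$, then $c-U$ and $(c-U)c^{-\sigma}$ have arguments in $(0,\pi/2)$ for $Y>0$. Hence $\Im(\bar P\xi)'=\Im(-\tau w^{-2})|P|^2+\Im(k^2w^2)|\xi|^2$ has positive integral, and $\cW(c)\ne0$.

\begin{proposition}\label{prop:inv}
For every $\tau\in[0,1)$ and every sufficiently large $k_0$, the function $\cW$ has a zero in $\{c_i>0\}$.
\end{proposition}

\subsection{Finite Mach number}
Let $\tau=m^{-2}$ with $m>1$. Put $N=k_0/m$ and $\al=Nc^{-\sigma}$. In this subsection constants may depend on $m$ but not on $N$. With $p=\tau P$ and $\psi=N\xi$, \eqref{Ray} reads
\begin{equation}\label{pp}
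\psi'=NB_1p,\qquad p'=-NB_2\psi,\qquad B_1=m^2-w^{-2},\quad B_2=c^{-2\sigma}w^2 .
\end{equation}

We first choose the phase speed. Take $Y_0>0$ with $m|U-1|\le1/8$ on $[Y_0,\infty)$, and let $c_1=\max(1/m,\max_{[0,Y_0]}U)<1$. By Sard's theorem, $U$ has a regular value in $(c_1,1)$. At the first point $Y_\sharp$ where this value is attained, $U'>0$. Let $J$ be the maximal interval starting at $Y_\sharp$ on which $U'>0$. Since $U$ is bounded, $U''<0$ on some open subinterval of $J$. The image of this subinterval contains a regular value $c_*\in(c_1,1)$. The first point $Y_*$ with $U(Y_*)=c_*$ then satisfies $Y_*>Y_0$ and $U''(Y_*)<0$. Also $m|U-c_*|\le1/8$ on $[Y_0,\infty)$.

Fix $Y_1\in(Y_0,Y_*)$. Let $A=1-m^2w^2$ and $\varpi=1-\sigma+\sigma U$. Let $I_*>0$ be the value of $c^{-\sigma}w^2A^{-1/2}$ at $Y=Y_1$, $c=c_*$. Note that
\[
\partial_cB_1=2(c-U)^{-3},\qquad \partial_cB_2=2c^{-2\sigma-1}(c-U)\big((1-\sigma)c+\sigma U\big).
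\]
We can therefore fix $\delta>0$ so that the following hold on $\mathcal Q=\{|c_r-c_*|\le2\delta,\ |c_i|\le\delta\}$.
\begin{itemize}
\item[(a)] $c_1<c_r<1$. The zeros $Z_1<\dots<Z_K$ of $U-c_r$ are simple and depend continuously on $c_r$. Moreover $Z_1>Y_1$ and $U''(Z_1)<0$.
\item[(b)] $|A-1|\le1/16$ and $\Re(c^{-\sigma}A^{1/2})\ge3/4$ on $[Y_0,\infty)$. At $Y_1$, $|c^{-\sigma}w^2A^{-1/2}-I_*|\le I_*/8$.
\item[(c)] On $(0,Y_1]$, the functions $\partial_cB_1$ and $\varpi^{-1}\partial_cB_2$ are bounded and have real parts at least $C^{-1}$. On $[Y_0,Y_1]$, $\Re B_1\le-C^{-1}$ and $\Re B_2\ge C^{-1}$.
\end{itemize}

\begin{lemma}\label{lem:out}
For large $N$ there is a continuous function $I(c)$ on $\mathcal Q\cap\{c_i\ge0\}$ with $|I-I_*|\le I_*/4$ and the following properties. If $c_i>0$, the decaying solution of \eqref{pp} satisfies $p(Y_1)=I(c)\psi(Y_1)$. If $c_i=0$, then $\Im I(c)<0$.
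\end{lemma}

\begin{proof}
For $c_i>0$ and $Y\ge Y_1$, the substitution $\psi=N\phi/w$, $p=-A^{-1}(w\phi'-U'\phi)$ turns \eqref{pp} into
\begin{equation}\label{Ray2}
(A^{-1}\phi')'=(\al^2+V/w)\phi,\qquad V=(A^{-1}U')'=A^{-1}U''+2m^2A^{-2}wU'^2 .
\end{equation}
Let $Q(Y)=-\int_Y^\infty V/w$. Near each $Z_j$ we write $V/w=(V/U')(\log w)'$, with $\arg w\in[-\pi,0]$, and integrate by parts. This shows that $Q$ extends continuously to $c_i=0$ with values in $L^1\cap L^2(Y_1,\infty)$, and that $Q(Y_1)$ extends continuously. For real $c$ we have $Q'=V/w$ away from the $Z_j$, and $\Im Q$ jumps by $\pi U''(Z_j)/|U'(Z_j)|$ at $Z_j$.

We look for $\phi=\exp\int_{Y_1}^YA(\al y+Q)$ with $y=x-A^{-1/2}$. Then \eqref{Ray2} becomes
\[
x'=2\al A^{1/2}x+F(x),\qquad F(x)=(A^{-1/2})'-\al Ax^2-2AQ(x-A^{-1/2})-\al^{-1}AQ^2 .
\]
We solve it in the form $x(Y)=-\int_Y^\infty\exp(-2\al\int_Y^ZA^{1/2})F(x)(Z)\,dZ$. By (b), the kernel is at most $e^{-N(Z-Y)}$. By the Cauchy--Schwarz inequality, the right side is bounded by $C\|x\|_{L^\infty}^2+CN^{-1/2}(1+\|x\|_{L^\infty})$. On a suitable ball $\|x\|_{L^\infty}\le CN^{-1/2}$ it is a self-map with Lipschitz constant $O(N^{-1/2})$. The fixed point is continuous in $Y$, and continuous in $c$ up to $c_i=0$. It satisfies
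\begin{equation}\label{decay}
|\phi(Z)|\le Ce^{-N(Z-Y)/2}|\phi(Y)|,\qquad Y_1\le Y\le Z .
\end{equation}
We define, with all functions evaluated at $Y_1$,
\[
I(c)=\frac p\psi=-\frac{w^2}N(\al y+Q)+\frac{wU'}{NA}=c^{-\sigma}w^2A^{-1/2}+O(N^{-1/2}).
\]
For real $c$, \eqref{Ray2} has real coefficients. So $\Im(A^{-1}\phi'\bar\phi)=|\phi|^2\Im(\al y+Q)$ is constant between the $Z_j$. It vanishes at infinity, and $y$, $\phi$ are continuous. Therefore
\[
\Im(\al y+Q)(Y_1)=-\pi\sum_{j=1}^K\frac{U''(Z_j)}{|U'(Z_j)|}|\phi(Z_j)|^2 .
\]
By \eqref{decay}, the term $j=1$ dominates for large $N$. By (a) the right side is positive, and hence $\Im I(c)<0$.
\end{proof}

Next let $\bX=(p,\psi)$ be the solution of \eqref{pp} on $[0,Y_1]$ with $\bX(0)=(1,0)$. It is holomorphic in $c$ near $\mathcal Q$, and real for real $c$.

\begin{lemma}\label{lem:in}
For large $N$ there is a rectangle $\Omega=\{c_-\le c_r\le c_+,\ |c_i|\le\delta\}\subset\mathcal Q$ such that $p(Y_1)\ne z\psi(Y_1)$ whenever $c\in\partial\Omega$ and $|z-I_*|\le I_*/4$, while $p(Y_1)=I_*\psi(Y_1)$ for some $c\in\Omega$.
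\end{lemma}

\begin{proof}
Let $\|\bX\|^2=\int_0^{Y_1}(|p|^2+\varpi|\psi|^2)$. We have $\Im(\bar p\psi)'=N(\Im B_1|p|^2+\Im B_2|\psi|^2)$. By (c),
\begin{equation}\label{herg}
\Im(\bar p\psi)(Y_1)\ \text{has the sign of }c_i,\qquad |\Im(\bar p\psi)(Y_1)|\sim N|c_i|\|\bX\|^2 .
\end{equation}
For two parameters $c,\tilde c$ we also have
\begin{equation}\label{wr}
(p\tilde\psi-\psi\tilde p)(Y_1)=N\int_0^{Y_1}\big((\tilde B_1-B_1)p\tilde p+(\tilde B_2-B_2)\psi\tilde\psi\big).
\end{equation}

\noindent\emph{Step 1.} We claim that, for some $\gamma>0$,
\begin{equation}\label{cone}
|p(Y_1)-I_*\psi(Y_1)|\le\tfrac12I_*|\psi(Y_1)|\quad\Longrightarrow\quad |\bX(Y_1)|\le Ce^{-\gamma N}\|\bX\| .
\end{equation}
Let $H=\Re(\bar p\psi)$. The hypothesis gives $H(Y_1)\ge C^{-1}|\bX(Y_1)|^2$. On $[Y_0,Y_1]$, (c) gives $H'=N(\Re B_1|p|^2-\Re B_2|\psi|^2)\le-C^{-1}NH$. So $|\bX(Y)|^2\ge H(Y)\ge e^{N(Y_1-Y)/C}H(Y_1)$ there, and integration proves the claim.

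Under the hypothesis of \eqref{cone}, \eqref{herg} gives $|c_i|\le Ce^{-2\gamma N}$. This settles the sides $|c_i|=\delta$.

\smallskip\noindent\emph{Step 2.} For real $c$ let $\theta=\arg(p+\ii\psi)$, with $\theta(0)=0$. Then
\begin{equation}\label{pruf}
\theta'=N(B_1\cos^2\theta+B_2\sin^2\theta),
\end{equation}
so $|\theta(Y_1)|\le CN$. By \eqref{wr}, $\partial_c\theta(Y_1)\sim N\|\bX\|^2/|\bX(Y_1)|^2$. The mean value theorem gives $c_\pm$ with $\delta\le\pm(c_\pm-c_*)\le2\delta$ whose solutions $\bX_\pm$ satisfy $\|\bX_\pm\|\le C|\bX_\pm(Y_1)|$. In particular, $\bX_\pm$ violates the hypothesis of \eqref{cone}.

Suppose that $c=c_\pm+\ii c_i$ and $p(Y_1)=z\psi(Y_1)$ with $|z-I_*|\le I_*/4$. Then, at $Y_1$,
\[
|p_\pm\psi-\psi_\pm p|=|\psi||p_\pm-z\psi_\pm|\ge C^{-1}|\bX(Y_1)||\bX_\pm(Y_1)| .
\]
By \eqref{wr}, \eqref{herg} and \eqref{cone}, the same quantity is at most
\[
CN|c_i|\|\bX\|\|\bX_\pm\|\le C\frac{|\bX(Y_1)|^2}{\|\bX\|}|\bX_\pm(Y_1)|\le Ce^{-\gamma N}|\bX(Y_1)||\bX_\pm(Y_1)| .
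\]
This is a contradiction for large $N$, which settles the vertical sides.

\smallskip\noindent\emph{Step 3.} Since $c_*-2\delta>1/m$, there is $Y_2\in(0,Y_1)$ such that $B_1,B_2>0$ on $[0,Y_2]$ for all real $c\in\mathcal Q$. On this interval, $\arg(B_1^{1/2}p+\ii B_2^{1/2}\psi)$ differs from $\theta$ by less than $\pi$, and its derivative is $N(B_1B_2)^{1/2}+O(1)$. Since $\partial_c(B_1B_2)\ge C^{-1}$ there, we get
\[
\theta(Y_2;c_+)-\theta(Y_2;c_-)\ge C^{-1}N-C\ge\pi .
\]
The right side of \eqref{pruf} is $\pi$-periodic in $\theta$ and nondecreasing in $c$. By comparison, $\theta(Y_1;c_+)-\theta(Y_1;c_-)\ge\pi$. Hence $\cot\theta(Y_1;c)=I_*$ for some $c\in[c_-,c_+]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inv} for $\tau>0$]
Extend $I$ continuously to $\mathcal Q$ by setting $I(c)=I(c_r)$ for $c_i<0$. By Lemma \ref{lem:in}, the holomorphic function $p(Y_1)-I_*\psi(Y_1)$ has positive winding number along $\partial\Omega$. The linear homotopy to $p(Y_1)-I(c)\psi(Y_1)$ does not vanish on $\partial\Omega$. So this last function, which is continuous, has a zero $c\in\Omega$. At this zero $\psi(Y_1)\ne0$ and $\Im(\bar p\psi)(Y_1)=-|\psi(Y_1)|^2\Im I(c)$.

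If $c_i\le0$, this number is positive by Lemma \ref{lem:out}, contrary to \eqref{herg}. Hence $c_i>0$. By Lemma \ref{lem:out}, $\bX$ then continues to a decaying solution with $\psi(0)=0$, that is, $\cW(c)=0$.
\end{proof}

\subsection{Infinite Mach number}
\begin{proof}[Proof of Proposition \ref{prop:inv} for $\tau=0$]
Now \eqref{Ray} reads $\xi''+k^2w^2\xi=0$. Define the large parameter $N$ by $k_0=a^{\sigma-1}N^{2-\sigma}$, and put $Y=y/N$, $c=az/N$. Then
\[
\partial_y^2\xi+W_N^2\xi=0,\qquad W_N=z^{-\sigma}\big(a^{-1}NU(y/N)-z\big).
\]
As $N\to\infty$, $W_N\to W_\infty=z^{-\sigma}(y-z)$ in $C^2_{loc}$. Let $z$ range over a compact subset of $\{0<\arg z<\pi/2\}$. For $y\ge1$ and $1\le N\le\infty$, \eqref{SA} gives
\[
\Im W_N\le-C^{-1},\qquad |W_N|\ge C^{-1}\min(y,N),\qquad |\partial_y^jW_N|\le CN^{1-j}e^{-\eta_0y/N}\quad(j=1,2).
\]
Hence $F_N=W_N^{-1/2}\partial_y^2(W_N^{-1/2})$ satisfies $|F_N|\le Cy^{-3}$, uniformly in $N$.

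The Liouville--Green substitution $\xi_N=W_N^{-1/2}\exp(-\ii\int_1^yW_N)\varrho_N$ gives a solution provided that
\[
\varrho_N(y)=1-\frac1{2\ii}\int_y^\infty\Big(1-e^{-2\ii\int_y^{y'}W_N}\Big)F_N(y')\varrho_N(y')\,dy' .
\]
The kernel is bounded by $Cy'^{-3}$. So this Volterra equation has a bounded solution, which is holomorphic in $z$ and tends to $1$ at infinity. Thus $\xi_N$ is a nontrivial, exponentially decaying solution. By dominated convergence, $\xi_N(1)$ and $\partial_y\xi_N(1)$ converge boundedly as $N\to\infty$. Solving the equation on $[0,1]$ and using Vitali's theorem, we see that $\xi_N(0)\to\xi_\infty(0)$ locally uniformly in $z$.

The parabolic cylinder function $D_{-1/2}(\sqrt2e^{\ii\pi/4}z^{-\sigma/2}(y-z))$ solves the limit equation, and it decays by \eqref{D1}. So it is a nonzero multiple of $\xi_\infty$. Consequently $\xi_\infty(0)=0$ if and only if $D_{-1/2}(\sqrt2e^{-3\pi\ii/4}\zeta)=0$ with $\zeta=z^{1-\sigma/2}$. By Lemma \ref{lem:D}, $\xi_\infty(0)$ has an isolated zero with $0<\arg z<\pi/2$. By Hurwitz's theorem, $\xi_N(0)$ has a zero in this sector for all large $N$.
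\end{proof}

\section{The Airy type equation}

In this section and the next, the parameters lie in regime (I) or (II).

\begin{proposition}\label{prop:airy}
For $g\in L^2(\mathbb R_+)$, the equation $\cA f=g$ has a unique solution $f=\mathcal Kg$ in $H^2\cap H^1_0$. There are $\gamma,C>0$ such that, if $\Theta\in L^2$ is positive and locally Lipschitz, $|\Theta'|\le\gamma\Lambda\Theta$ and $|g|\le\Theta$, then
\[
d\,\big(|f|+\Lambda^{-1}|f'|\big)\le C\Theta .
\]
\end{proposition}

\begin{proof}
From $\Lambda^2=d/h^3$, $d\ge h$ and $|d'|\le C$ we get
\begin{equation}\label{Lam}
\Lambda\ge h^{-1},\qquad |(\Lambda^{-1})'|\le C,\qquad |(\Lambda^3)'|\le Ch^{-3}\Lambda .
\end{equation}
Let $\|\cdot\|$ be the $L^2$ norm, and equip $H_0^1$ with the norm $\|f\|_\Lambda^2=\|f'\|^2+\|\Lambda f\|^2$. Put
\[
\mathcal B_0(f,\psi)=\int f'\bar\psi'+\frac w\e f\bar\psi,\qquad \mathcal B(f,\psi)=\mathcal B_0(f,\psi)+\al^2\int f\bar\psi .
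\]
The equation is $\mathcal B(f,\psi)=\e^{-1}\int g\bar\psi$ for all $\psi\in H^1_0$.

\smallskip\noindent\emph{Step 1. Coercivity.} The function $\chi=w/(\e\Lambda^2)$ satisfies $|\chi|=|w|/d\le1$ and $|\chi'|\le C/d\le C\Lambda$. With \eqref{sign} this gives
\[
\Re\mathcal B_0(f,f)\ge\|f'\|^2,\qquad \Re\mathcal B_0(f,\chi f)\ge\|\chi\Lambda f\|^2-C\|f'\|\|f\|_\Lambda .
\]
We have $|\chi|\ge1/2$ outside the set $\{|w|<h\}$. If this set is not empty, it lies in an interval of length $Ch$. On that interval, and on the next one of the same length to its right, $\Lambda\sim h^{-1}$. The Poincar\'e inequality on these two intervals gives $\|\Lambda f\|\le C(\|f'\|+\|\chi\Lambda f\|)$. Also $|\al|^2\|f\|^2\le Ch^2\|f\|_\Lambda^2$. So, for a large constant $C_2\ge2$,
\begin{equation}\label{coer}
\|f\|_\Lambda^2\le C\Re\mathcal B\big(f,(C_2+\chi)f\big).
\end{equation}
Multiplication by $C_2+\chi$ is an isomorphism of $H^1_0$, uniformly bounded for $\|\cdot\|_\Lambda$. Existence and uniqueness follow from the Lax--Milgram theorem.

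\smallskip\noindent\emph{Step 2. Localization.} We use exponential weights in the manner of Agmon. Fix $Y_0\ge0$. Let $t(Y)=|\int_{Y_0}^Y\Lambda|$ and $e^\Psi=\min(\Theta(Y_0)^{-1},\Theta^{-1}e^{-\gamma t})$. Then $|\Psi'|\le2\gamma\Lambda$, and $F=e^\Psi f\in H^1_0$ satisfies
\[
\mathcal B(F,\psi)=\mathcal B(f,e^\Psi\psi)+\int\big(\Psi'F\bar\psi'-\Psi'F'\bar\psi+\Psi'^2F\bar\psi\big).
\]
The last integral is at most $C\gamma\|F\|_\Lambda\|\psi\|_\Lambda$. For a small fixed $\gamma$, \eqref{coer} gives
\[
\|F\|_\Lambda^2\le Ch^{-6}\int\Lambda^{-2}e^{-2\gamma t}\,dY\le Ch^{-6}\Lambda(Y_0)^{-3}.
\]
In the last step we used $|dt|=\Lambda\,dY$ and $\Lambda(Y_0)^3\le(1+Ct)\Lambda^3$, which follows from \eqref{Lam}.

On $J=[Y_0,Y_0+\gamma/\Lambda(Y_0)]$, the functions $\Lambda$, $d$ and $\Theta$ are comparable to their values at $Y_0$. The Sobolev inequality on $J$ gives $|F(Y_0)|^2\le C\Lambda(Y_0)^{-1}\|F\|_\Lambda^2\le Cd(Y_0)^{-2}$. Thus $|f|\le C\Theta/d$ everywhere. The equation now gives $|f''|\le C\Lambda^2\Theta/d$, and interpolation on $J$ bounds $f'(Y_0)$.
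\end{proof}

We fix $\eta=\eta_0/4$ and define
\[
\vartheta=e^{-(\beta_r+\eta)Y},\qquad \Theta_j=(1+Y/\ell)^{-j}\vartheta .
\]
Proposition \ref{prop:airy} applies, with a larger $C$, to the weights $d^{-1}\vartheta$, $d^{-2}\vartheta$, $\Theta_4$ and their positive combinations. To see this, replace $d$ by $|w|+Rh$ and $1+Y/\ell$ by $R+Y/\ell$, where $R$ is a large constant. By \eqref{scales}, the logarithmic derivatives of the new weights are at most $C(R^{-1}+\kappa^{1/3})\Lambda$.

For real $c$ we also need a viscous regularization of $1/w$.

\begin{lemma}\label{lem:N}
In regime (I) with $c$ real, there is a function $\cN$ with two bounded derivatives such that
\[
|\cN|\le\frac Cd,\quad |\cN'|\le\frac C{d^2},\quad |\Im\cN|\le\frac{Ch^3}{d^4},\quad |\cA\cN-1|\le\frac{Ch^3}{d^2},\quad \int_0^{2Y_c}\Im\cN=\frac\pi a+O(\kappa).
\]
\end{lemma}

\begin{proof}
Here $\e=-\ii h^3$. Let $h_c=hU'(Y_c)^{2/3}$, $x=w/h_c$ and $\cN=h_c^{-1}S(x)$, with $S$ as in Lemma \ref{lem:S}. That lemma gives the first three bounds, and
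\[
\cA\cN=1+\ii\Big(\frac{U'^2}{U'(Y_c)^2}-1\Big)S''(x)+\ii h^3h_c^{-2}U''S'(x)+\e\al^2\cN .
\]
Since $|U'-U'(Y_c)|\le Cd$, the fourth bound follows. On $[0,2Y_c]$ we have $U'=a+O(c_0)$, and $|x|\sim c_0/h$ at both ends. Changing variables to $x$ shows that the integral equals $\pi/a+O(c_0+h^3/c_0^3)$.
\end{proof}

\section{The full linearized CNS system}

\subsection{Non-homogeneous system}
Let $\Phi(Y,Z)$ be the propagator of $X'=MX$. The matrix $M_\infty$ is bounded and has eigenvalues $0,\pm\beta$, so $|e^{-tM_\infty}|\le C(1+t)^2e^{\beta_rt}$ for $t\ge0$. Since $|M-M_\infty|\le Ce^{-\eta_0Y}$, Gronwall's inequality gives, for $Y\le Z$,
\begin{equation}\label{Phi}
\begin{gathered}
|\Phi(Y,Z)|\le Ce^{(\beta_r+\eta/2)(Z-Y)},\\
|\Phi(Y,Z)-\mathrm{Id}|\le C\min(Z-Y,1)\,e^{(\beta_r+\eta/2)(Z-Y)}.
\end{gathered}
\end{equation}
For $F=O(\vartheta)$, the unique solution of $X'=MX+F$ with $X=O(\vartheta)$ is
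\[
\cV F(Y)=-\int_Y^\infty\Phi(Y,Z)F(Z)\,dZ .
\]
The first and third components of $\be$ are $O(|\e|)$. So the components $\phi$ and $P$ of $\cV(\omega\be)$ satisfy
\begin{equation}\label{gain}
|\phi(Y)|+|P(Y)|\le C\int_Y^\infty\big(\min(Z-Y,1)+|\e|\big)e^{(\beta_r+\eta/2)(Z-Y)}|\omega(Z)|\,dZ .
\end{equation}
The factor in parentheses compensates for the singularity $1/d$. Indeed, let $\Upsilon(Z)=(\min(Z,1)+|\e|)/d(Z)$. In (II), $\Upsilon\le C$. In (I), by \eqref{dI},
\begin{equation}\label{Ups}
\Upsilon\le C\ \text{ on }[2Y_c,\infty),\qquad \int_0^{2Y_c}\Upsilon\le Cc_0L\le C\kappa^{1/2}.
\end{equation}

\begin{proposition}\label{prop:non}
Let $F$ and $f$ be continuous with $|F|+|f|\le\vartheta$. Then the system
\[
X'=MX+\omega\be+F,\qquad \cA\omega=G(X,\omega)+f,\qquad \omega(0)=0
\]
has a solution with
\[
|\phi|+|P|+L^{-1}|u|+d\,\big(|\omega|+\Lambda^{-1}|\omega'|\big)\le C\vartheta .
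\]
\end{proposition}

\begin{proof}
We take $\omega=\mathcal Kg$ and $X=\cV(\omega\be+F)$. The system becomes
\[
g=Tg+G(\cV F,0)+f,\qquad Tg=G\big(\cV(\be\,\mathcal Kg),\mathcal Kg\big).
\]
Let $\Theta=\vartheta e^{-R\min(Y,R)}$ with $R\ge1$. If $\kappa$ is small in terms of $R$, then $|\Theta'|\le\gamma\Lambda\Theta$. Suppose $|g|\le\Theta$. Proposition \ref{prop:airy}, \eqref{G} and \eqref{gain} give
\[
\frac{|Tg(Y)|}{\Theta(Y)}\le Ce^{-\eta_0Y}\int_Y^\infty\Upsilon(Z)e^{-\eta(Z-Y)/2}e^{-R(\min(Z,R)-\min(Y,R))}\,dZ+Ch^5 ,
\]
with $C$ independent of $R$. By \eqref{Ups}, the right side is at most $C(R^{-1}+\kappa^{1/2})$ for $Y\le R/2$, and at most $C(e^{-\eta_0R/2}+\kappa^{1/2})$ for $Y\ge R/2$.

We fix $R$ large and then take $\kappa$ small. Then $T$ has norm at most $1/2$ for $\sup|g|/\Theta$, and the Neumann series gives a solution with $|g|\le C\vartheta$. The stated bounds follow from Proposition \ref{prop:airy}, \eqref{Phi}--\eqref{Ups} and $\int_0^1d^{-1}\le CL$.
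\end{proof}

\subsection{Homogeneous system}
Let $\mu=(-c/\e)^{1/2}$. Then $|\mu|=1/\ell$, and $|\arg\mu|\le\pi/4$ by \eqref{sign} at $Y=0$.

\begin{lemma}[Fast solution]\label{lem:fast}
There is a solution $(X^f,\omega^f)=O(\vartheta)$ of \eqref{X}, \eqref{E} with $u^f(0)\ne0$ and
\[
\frac{\phi^f(0)}{u^f(0)}=-\frac1\mu\big(1+O(\ell/|c|)\big).
\]
\end{lemma}

\begin{proof}
If $|\omega|\le\Theta_j$ with $j\ge3$, then by \eqref{Phi} and \eqref{gain} the components of $\cV(\omega\be)$ satisfy
\begin{equation}\label{bl}
|u|\le C\ell\,\Theta_{j-1},\qquad |\phi|+|P|\le C\ell^2\Theta_{j-2}.
\end{equation}
Let $\omega_0=e^{-\mu Y}=O(\Theta_6)$ and $X_0=\cV(\omega_0\be)$. Since $\Phi(0,Z)=\mathrm{Id}-ZM(0)+O(Z^2e^{CZ})$, we have
\[
\phi_0(0)=\mu^{-2}+O(\ell^3),\qquad u_0(0)=-\mu^{-1}+O(\ell^2).
\]
Moreover $\cA\omega_0=(U+\e\al^2)\omega_0=O(\ell\Theta_4)$. Hence $g_0=G(X_0,\omega_0)-\cA\omega_0=O(\ell\Theta_4)$.

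Put $\omega_1=\mathcal Kg_0$ and $X_1=\cV(\omega_1\be)$. By Proposition \ref{prop:airy} and \eqref{scales}, $|\omega_1|\le C\ell|c|^{-1}\Theta_3$. By \eqref{bl}, $u_1=O(\ell^2|c|^{-1}\vartheta)$, while $\phi_1$, $P_1$ and $G(X_1,\omega_1)$ are $O(\ell^3|c|^{-1}\vartheta)$. Let $(X_2,\omega_2)$ be given by Proposition \ref{prop:non} with $F=0$ and $f=G(X_1,\omega_1)$. The sum of the three pairs solves \eqref{X} and \eqref{V}. Since $L\ell\le1$, it has the stated boundary values.
\end{proof}

For the slow solution, let $\Pi=k^2w_\infty^2/\beta$ and
\[
X^a=e^{-\beta Y}\big(w,\ U'-\tau\Pi/w_\infty,\ \Pi\big)^T,\qquad \omega^a=e^{-\beta Y}U'' .
\]
In (I), \eqref{beta} gives $\Pi=(\al/s)(1+O(c_0))$, so $|\Pi|\sim c_0$. In (II), $\Pi$ is bounded.

\begin{lemma}[Slow solution]\label{lem:slow}
There is a solution $(X^s,\omega^s)=(X^a+X^1,\omega^a+\omega^1)$ of \eqref{X}, \eqref{E} with
\[
|\phi^1|+|P^1|+L^{-1}|u^1|+d\,\big(|\omega^1|+\Lambda^{-1}|(\omega^1)'|\big)\le C|c|\vartheta .
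\]
\end{lemma}

\begin{proof}
By the definition of $\beta$, $\beta w_\infty+w_\infty b_\infty\Pi=\tau\Pi/w_\infty$. Therefore
\begin{equation}\label{F}
F:=MX^a+\omega^a\be-(X^a)'=e^{-\beta Y}\begin{pmatrix}\beta(w-w_\infty)+\Pi(wb-w_\infty b_\infty)\\ \beta U'+\al^2(w-w_\infty)\\ k^2(w_\infty^2-w^2+\e U'')\end{pmatrix}.
\end{equation}
Also $f:=G(X^a,\omega^a)-\cA\omega^a=e^{-\beta Y}\big(wU'b\Pi+O(|\e|e^{-\eta_0Y})\big)$. Both $F$ and $f$ are $O(|c|\vartheta)$, and Proposition \ref{prop:non} gives $(X^1,\omega^1)$.
\end{proof}

With the other parameters fixed, $X^s(0)$ and $X^f(0)$ are continuous in $c$, and holomorphic in the interior of the admissible set. Indeed, $\mathcal K:L^2\to H^2$ is the inverse of a holomorphic family of operators, the integrals defining $\cV$ are dominated uniformly in $c$, and the Neumann series converges uniformly.

Equations \eqref{X}, \eqref{E} form a first order system for $(X,\omega)$. Its limiting exponents $\pm\beta$ and $\pm(w_\infty/\e+\al^2)^{1/2}$ have nonzero real parts. So the decaying solutions form a two-dimensional space. The two solutions above span it, because $e^{\beta Y}\phi^s\to w_\infty\neq0$ while $e^{\beta Y}\phi^f\to0$. If $(\rho,u,v)$ solves \eqref{CNS} and tends to zero, then so do $u''$, $u'$ and $\omega$. Hence $(\al,c)$ is a mode if and only if
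\begin{equation}\label{disp}
\phi^s(0)-u^s(0)\frac{\phi^f(0)}{u^f(0)}=0 .
\end{equation}

\section{Dispersion relation and unstable modes}

\subsection{T-S waves}
In this subsection we are in regime (I), and $(\phi,u,P,\omega)$ is the slow solution. We have $(P^1)'=\al^2(\e\omega^1-w\phi^1)+F_3=O(c_0^2\vartheta)$. Together with Lemma \ref{lem:slow}, this gives
\begin{equation}\label{sb}
\begin{gathered}
P=\Pi e^{-\beta Y}+O(c_0^2),\qquad u=U'e^{-\beta Y}+O(c_0L),\qquad |\phi|\le C(c_0+d),\\
|\omega|\le C(1+c_0/d),\qquad |\e\omega'|\le Cc_0/\Lambda .
\end{gathered}
\end{equation}
At $Y=0$, \eqref{E} becomes $a\phi(0)=-cu(0)+P(0)+O(c_0\ell)$. So \eqref{disp} is equivalent to $\cD(c)=0$, where
\begin{equation}\label{D}
\cD(c)=a\Big(\frac{\phi(0)}{u(0)}-\frac{\phi^f(0)}{u^f(0)}\Big)=-c+\frac{P(0)}{u(0)}+\frac a\mu+O(\kappa^{1/2}\ell).
\end{equation}
In particular,
\begin{equation}\label{D0}
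|\cD-\cD_0|\le C(c_0^2L+\ell)\le C\kappa^{1/2}c_0,\qquad \cD_0(c):=\frac{\al}{as(c)}-c .
\end{equation}
The next lemma extracts the contribution of the critical layer.

\begin{lemma}\label{lem:crit}
Let $c$ be real and $j=|U''(Y_c)|$. Then
\[
\Im\frac{P(0)}{u(0)}=\frac{\pi(\Re\Pi)^2}{a^4}U''(Y_c)+O\big(\kappa^{1/4}(\ell+c_0^2j)\big).
\]
\end{lemma}

\begin{proof}
Put $\cE=h(j+c_0)+\ell+c_0^2j$. We write $f=O_*(\cE)$ if $\int_0^\infty e^{(\beta_r+\eta/2)Y}|f|\le C\cE$. Note that $e^{-\eta_0Y}\le\vartheta$ and $|\e|L\le c_0\ell$.

\smallskip\noindent\emph{Step 1. The vorticity.} Let $\zeta=\omega-U'\rho$ and $g=U''\phi$. By \eqref{X} and \eqref{sb}, the functions $\rho,\rho',\rho'',\phi'$ are bounded and $|\phi''|\le C(1+c_0/d)$. From \eqref{V} we get
\[
\cA\zeta=g+\e(U'\rho')'-\e\al^2U'\rho=g+O(h^3e^{-\eta_0Y}).
\]
Since $|U''|\le C(j+d)e^{-\eta_0Y}$,
\begin{equation}\label{g}
|g|\le C(j+d)(c_0+d)e^{-\eta_0Y},\qquad |g'|+d|g''|\le C(j+c_0+d)e^{-\eta_0Y}.
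\end{equation}
We have $\cA(\cN g)=g\cA\cN-\e(2\cN'g'+\cN g'')$. So Lemma \ref{lem:N} gives
\[
|\cA(\zeta-\cN g)|\le Ch^3(j+c_0+d)d^{-2}\vartheta .
\]
The boundary value $\zeta_b=(\zeta-\cN g)(0)$ is bounded, and $\cA e^{-\mu Y}=O(\ell\Theta_4)$. We apply Proposition \ref{prop:airy} to $\zeta-\cN g-\zeta_be^{-\mu Y}$ and use \eqref{scales}. This yields
\[
|\zeta-\cN g|\le Ch^3(j+c_0+d)d^{-3}\vartheta+C\Theta_3=O_*(\cE).
\]
Let $g_c=\Re g(Y_c)$, and let $\mathbf 1$ be the indicator function of $[0,2Y_c]$. By \eqref{g}, $|\Re g-g_c\mathbf 1|\le C(j+c_0+d)d\,e^{-\eta_0Y}$. Hence $(\Re g-g_c\mathbf 1)\Im\cN=O_*(\cE)$, and
\begin{equation}\label{imom}
\Im\omega=g_c\mathbf 1\Im\cN+U''\Re\cN\,\Im\phi+U'\Im\rho+O_*(\cE).
\end{equation}
At $Y=Y_c$, \eqref{E} and \eqref{sb} give $a\phi(Y_c)=\Pi+O(c_0^2)$. Thus
\begin{equation}\label{gc}
g_c=a^{-1}U''(Y_c)\Re\Pi+O(c_0^2j).
\end{equation}

\smallskip\noindent\emph{Step 2. The imaginary part of $X$.} Now $\al$ and $s$ are real. By \eqref{beta}, $|\Im e^{-\beta Y}|\le C|\e|\beta_rYe^{-\beta_rY}\le C|\e|$. So the imaginary parts of $\Pi$, $b$, $M$, $\be$ and $X^a$ are $O(|\e|)$. Those of $\omega^a$ and of the function $F$ in \eqref{F} are $O(|\e|e^{-\eta_0Y})$. By \eqref{imom}, $\Xi=\Im X^1=O(\vartheta)$ satisfies
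\[
\Xi'=M\Xi+\big(g_c\mathbf 1\Im\cN+U''\Re\cN\,\Xi_1+m^2U'\Xi_3\big)(0,1,0)^T+O_*(\cE).
\]
We represent $\Xi$ by $\cV$ and use \eqref{Phi}, together with $\int|\Im\cN|\le C$ and $|g_c|Y_c\le Cc_0^2j$. The bounded function $y=e^{(\beta_r+\eta/2)Y}(|\Xi_1|+|\Xi_3|)$ then obeys
\[
y(Y)\le C\cE+C\int_Y^\infty\Upsilon(Z)e^{-\eta_0Z}y(Z)\,dZ .
\]
By \eqref{Ups} and Gronwall's inequality, $y\le C\cE$. The second component of the same representation, with Lemma \ref{lem:N}, gives
\[
\Im u(0)=-g_c\big(\pi/a+O(\kappa)\big)+O(L\cE).
\]
The third equation reads $\Xi_3'=-\al^2w\Xi_1+O(|\e||\omega^1|+|\e|e^{-\eta_0Y})$. Integrating it, we get $|\Im P(0)|\le C(c_0^2\cE+|\e|)\le Cc_0\cE$.

\smallskip\noindent\emph{Step 3. Conclusion.} Combining these bounds with \eqref{sb} and \eqref{gc},
\[
\Im\frac{P(0)}{u(0)}=\frac{\pi(\Re\Pi)^2}{a^4}U''(Y_c)+O\big(\kappa c_0^2j+c_0L\cE\big).
\]
Recall that $\ell\sim h(h/c_0)^{1/2}$. So either $h\le c_0^2$ or $h\le C\ell c_0^{-1/2}$. In all cases $h\le C\ell c_0^{-3/2}$, by \eqref{dI}. We use the first fact for the term $hj$ in $\cE$, and the second for the term $hc_0$. This gives $c_0L\cE\le Cc_0^{1/2}L(\ell+c_0^2j)\le C\kappa^{1/4}(\ell+c_0^2j)$.
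\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TS}]
On the disc $|c-c_0|\le r/4$, write $\cD_0=c(e^{-t}-1)$ with $t=(1+\sigma)\log(c/c_0)+\log(s/s_0)$. There $|t|\le2$ and
\[
\Re\frac{dt}{dc}=\Re\Big(\frac{1+\sigma}c+\frac{m^2(1-c)}{s^2}\Big)\ge\frac1{Cr}.
\]
Hence $|\cD_0|\ge C^{-1}c_0|c-c_0|/r$. By \eqref{D0}, every zero of $\cD$ satisfies $|c-c_0|\le C\kappa^{1/2}r$.

Let $\theta=\kappa^{1/4}$, and let $\Delta$ be the half disc $|c-c_0|\le\theta r$, $c_i\ge0$. We have $\partial_c\cD_0(c_0)=-c_0/r$, and $|\cD_0|\le Cc_0$ on the larger disc. By Cauchy's estimates, $\partial_c\cD_0=-(c_0/r)(1+O(\theta))$ on $\Delta$. Since $\cD_0$ is real for real $c$, it follows that
\begin{equation}\label{lin}
\cD_0=-\frac{c_0}r(c-c_0)(1+O(\theta)),\qquad \Im\cD_0=-\frac{c_0}rc_i(1+O(\theta))\qquad\text{on }\Delta .
\end{equation}
On the diameter of $\Delta$ we have $1/\mu=e^{\ii\pi/4}\ell$. There, up to factors $1+O(\theta)$, the numbers $\ell$, $\Re\Pi$ and $Y_c$ equal $(\e_0/c_0)^{1/2}$, $ac_0$ and $c_0/a$. So \eqref{D} and Lemma \ref{lem:crit} give
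\begin{equation}\label{diam}
|\Im\cD-\Gamma|\le C\theta\Gamma_*\qquad\text{on the diameter of }\Delta .
\end{equation}

The function $H=\Im(\cD-\cD_0)-\Gamma$ is harmonic inside $\Delta$ and continuous on $\Delta$. It is bounded by $C\theta^2c_0$ on $\Delta$, and by $C\theta\Gamma_*$ on the diameter. At points with $|c-c_0|\le\theta r/2$, the harmonic measure of the semicircle is at most $Cc_i/(\theta r)$. At such points, therefore,
\[
|H(c)|\le C\theta\Gamma_*+C\theta\,\frac{c_0}rc_i .
\]
At a zero of $\cD$, this and \eqref{lin} give $|c_0c_i/r-\Gamma|\le C\theta(\Gamma_*+c_0c_i/r)$. Since $|\Gamma|\le C\Gamma_*$, we obtain \eqref{asym}. In particular there is no zero if $\Gamma<-C_1\theta\Gamma_*$.

Finally, let $\Gamma>C_1\theta\Gamma_*$ with $C_1$ large. On the semicircle, \eqref{D0} and \eqref{lin} give $\cD=-(c_0/r)(c-c_0)(1+O(\theta))$. So $\arg\cD$ increases there by $\pi+O(\theta)$. On the diameter, $\Im\cD>0$ by \eqref{diam}, and $\arg\cD$ goes from $O(\theta)$ at the left end to $\pi+O(\theta)$ at the right end. The winding number of $\cD$ along $\partial\Delta$ is thus $1$. Hence $\cD$ has exactly one zero, and this zero has $c_i>0$.
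\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Constants here may depend on $m$ and $\delta$. For $\al_0\le\al_{up}/\delta$ we have $c_0\to0$ uniformly as $\nu\to0$. So $s_0=(1-m^2)^{1/2}(1+o(1))$ if $m<1$, and $s_0=(2c_0)^{1/2}(1+o(1))$ if $m=1$. In both cases $r\sim c_0$. Write $\Gamma=\Gamma_1-\Gamma_2$, where $\Gamma_1=a(\e_0/(2c_0))^{1/2}$ and $\Gamma_2=\pi q(c_0/a)^{2+n}(1+o(1))$. Since $U\in C^4$, we have $\Gamma_*\sim\Gamma_1+\Gamma_2$. Moreover,
\[
\Big(\frac{\Gamma_2}{\Gamma_1}\Big)^2=\frac{2\pi^2q^2c_0^{6+2n}s_0}{a^{5+2n}\sqrt\nu}(1+o(1))=\Big(\frac{\al_0}{\al_{up}}\Big)^{p}(1+o(1)),
\]
with $p=6+2n$ if $m<1$, and $p=(13+4n)/3$ if $m=1$. Thus $\Gamma\ge\Gamma_*/C$ in the first range of $\al_0$, and $\Gamma\le-\Gamma_*/C$ in the second. Fix $\kappa\le\kappa_0$ with $C_1\kappa^{1/4}<1/(2C)$.

It remains to check \eqref{range}. From $\Gamma_2\le C\Gamma_1$ we get $\e_0\ge C^{-1}c_0^{5+2n}\ge c_0^{12}$. Also $\e_0/c_0^3\sim\sqrt\nu\,\al_0^{-4}$ if $m<1$, and $\e_0/c_0^3\sim\sqrt\nu\,\al_0^{-3}$ if $m=1$. This is at most $\kappa$ when $\al_0\ge A_0\al_-$ with $A_0$ large. So Theorem \ref{thm:TS} applies. In the first range with $\sigma=0$ it gives $\gamma_t\sim\nu^{-1/2}\al_0\Gamma_1\sim\nu^{-1/4}s_0^{1/2}$.
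\end{proof}

\subsection{Acoustic modes}

\begin{proposition}\label{prop:pers}
Let $\tau_*\in[0,1)$. There are $k_0,\kappa'>0$ and a closed disc $\mathbb B\subset\{c_i>0\}$ with the following property. If $|m^{-2}-\tau_*|<\kappa'$ and $m\sqrt\nu<\kappa'$, then $(m^{-1}k_0c^{-\sigma},c)$ is a mode for some $c\in\mathbb B$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:inv} with $\tau=\tau_*$, we can choose $k_0$ and $\mathbb B$ so that $\cW$ vanishes at the center of $\mathbb B$ and nowhere on $\partial\mathbb B$. We have $\e=m\sqrt\nu/(\ii k)$. So, for $c\in\mathbb B$ and small $\kappa'$, we are in regime (II) with a fixed $C_0$. By Rouch\'e's theorem, it suffices to show that the left side of \eqref{disp} tends to $-c\cW(c)$, uniformly on $\mathbb B$, as $m^{-2}\to\tau_*$ and $m\sqrt\nu\to0$.

Take any such sequence of parameters, together with a convergent sequence of points $c\in\mathbb B$. By Lemma \ref{lem:slow} and \eqref{X}, $X^s$ is bounded in $C^1$ and $\e(\omega^s)'=O(|\e|^{1/2})$. So a subsequence of $X^s$ converges locally uniformly. Since $b\to1$, \eqref{X} and \eqref{E} show that the limit solves \eqref{inv}. The bound $|\phi^s-we^{-\beta Y}|\le C\vartheta$ passes to the limit, with $\beta\to\beta_0$. Thus the limit is the Jost solution, and $\phi^s(0)\to-c\cW(c)$. By Lemma \ref{lem:fast}, the second term of \eqref{disp} is $O(\ell)$, which tends to zero. This proves the uniform convergence.
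\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m_*>1$. Finitely many of the intervals $|\tau-\tau_*|<\kappa'$ from Proposition \ref{prop:pers} cover $[0,m_*^{-2}]$. This proves the second statement, with \eqref{rate}.

For the first statement, it now suffices to find $m_*>1$ and $\nu_*>0$ such that an unstable mode exists for all $m\le m_*$ and $\nu\le\nu_*$. Fix $\kappa\le\min(\kappa_0,1/2)$ with $C_1\kappa^{1/4}<a/2$. We apply Theorem \ref{thm:TS} with $c_0$ chosen so that $\e_0=\kappa c_0^3$, that is,
\begin{equation}\label{choice}
\sqrt\nu=\kappa\,a\,c_0^4\,s(c_0).
\end{equation}
With this choice, $\Gamma/\Gamma_*$ depends only on $c_0$, and it tends to $a/\sqrt2$ as $c_0\to0$. So there is $\bar c\in(0,\kappa]$, independent of $m$, such that \eqref{range} holds and $\Gamma>C_1\kappa^{1/4}\Gamma_*$ whenever $c_0\le\bar c$.

Let $m_*=(1-\bar c/2)^{-1}\in(1,2)$ and $m\le m_*$. The right side of \eqref{choice} is continuous on $(\max(0,1-1/m),\bar c\,]$, and it tends to zero at the left end. At $\bar c$ it is at least
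\[
\sqrt{\nu_*}:=\kappa\,a\,\bar c^{\,4}\big(1-m_*^2(1-\bar c)^2\big)^{1/2}>0 .
\]
Hence \eqref{choice} has a solution $c_0\le\bar c$ for every $\nu\le\nu_*$, and Theorem \ref{thm:TS} gives an unstable mode of type $\sigma$.
\end{proof}

\appendix
\section{Two special functions}

\begin{lemma}\label{lem:S}
For real $x$, the Scorer type function $S(x)=\ii\int_0^\infty e^{-\ii tx-t^3/3}\,dt$ satisfies
\begin{gather*}
xS+\ii S''=1,\qquad |S^{(j)}(x)|\le C(1+|x|)^{-1-j}\quad(j=0,1,2),\\
|\Im S(x)|\le C(1+|x|)^{-4},\qquad \int_{\mathbb R}\Im S=\pi .
\end{gather*}
\end{lemma}

\begin{proof}
The equation follows by integrating $\partial_te^{-\ii tx-t^3/3}$ over $t>0$. Since $t^je^{-t^3/3}$ vanishes to order $j$ at $t=0$, integrating by parts $j+1$ times gives the bound for $S^{(j)}$. The bound for $\Im S$ follows from $x\Im S=-\Re S''$. Finally, $\Im S(x)=\frac12\int_{\mathbb R}e^{-\ii tx-|t|^3/3}\,dt$, and Fourier inversion gives its integral.
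\end{proof}

The parabolic cylinder function $D=D_{-1/2}$ is an entire solution of $D''=t^2D/4$. We use the following classical expansions as $|t|\to\infty$, which hold uniformly on closed subsectors \cite[\S\S16.5--16.52]{WW}:
\begin{align}
D(t)&=t^{-1/2}e^{-t^2/4}(1+O(t^{-2})),&&|\arg t|<\tfrac{3\pi}4,\label{D1}\\
D(t)&=t^{-1/2}\big[e^{-t^2/4}(1+O(t^{-2}))-\ii\sqrt2\,e^{t^2/4}(1+O(t^{-2}))\big],&&-\tfrac{5\pi}4<\arg t<-\tfrac\pi4.\label{D2}
\end{align}

\begin{lemma}\label{lem:D}
The function $\zeta\mapsto D(\sqrt2e^{-3\pi\ii/4}\zeta)$ has a zero with $0<\arg\zeta<\pi/4$.
\end{lemma}

\begin{proof}
Put $t=\sqrt2e^{-3\pi\ii/4}\zeta$ and $x=\zeta^2$, with $\Re\zeta>0$. Then $t^2/4=\ii x/2$. By \eqref{D2}, as $\Re x\to+\infty$ with $|\Im x|\le1$,
\[
t^{1/2}e^{\ii x/2}D(t)=1-\ii\sqrt2\,e^{\ii x}+o(1).
\]
The periodic function $1-\ii\sqrt2e^{\ii x}$ has simple zeros at $x_j=2\pi j-\pi/2+\ii\log\sqrt2$. By Rouch\'e's theorem, for large $j$ the left side has a zero within distance $1/10$ of $x_j$. This zero satisfies $0<\arg x<\pi/2$.
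\end{proof}

\end{document}
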